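\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{definition}{Definition}

\newcommand{\NDP}{\textsf{NDP}}
\newcommand{\EDP}{\textsf{EDP}}
\newcommand{\COL}{\textsf{3COL(5)}}
\newcommand{\yi}{\textsc{Yes-Instance}}
\newcommand{\noi}{\textsc{No-Instance}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RTIME}{\mathsf{RTIME}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\lset}{\mathcal{L}}

\title{A Short Proof of Almost Polynomial Hardness\\ for Node-Disjoint Paths in Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Node-Disjoint Paths (\NDP) problem asks to connect as many given pairs of vertices as possible by paths that share no vertex. Chuzhoy, Kim and Nimavat proved that \NDP{} is hard to approximate within almost polynomial factors, already in grids and walls. Their proof is a long, randomized Cook reduction. We give a short proof by a deterministic Karp reduction. It rests on the same three classical results: the hardness of gap $3$-coloring, parallel repetition, and planar separators. It also improves the larger of the two hardness factors slightly, from $N^{\Omega(1/(\log\log N)^2)}$ to $N^{\Omega(\log\log\log N/(\log\log N)^2)}$ on $N$-vertex graphs.
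\end{abstract}

\section{Introduction}

An instance of the Node-Disjoint Paths (\NDP) problem is an undirected graph on $N$ vertices, together with a list of pairs of vertices, the \emph{demand pairs}. The vertices in these pairs are the \emph{terminals}, and a terminal may occur in several pairs. A \emph{routing} is a set of node-disjoint paths, each joining the two terminals of a demand pair. The objective is to find a largest routing. In the Edge-Disjoint Paths (\EDP) problem, the paths may share vertices but not edges.

A greedy algorithm approximates \NDP{} within $O(\sqrt N)$~\cite{KS}. In square grids, Chuzhoy and Kim~\cite{CK} lowered the factor to $\tilde O(N^{1/4})$, and it becomes $2^{\tilde O(\sqrt{\log N})}$ when every pair has a terminal on the grid boundary~\cite{CKN18}. On the negative side, Chuzhoy, Kim and Nimavat first showed $2^{\Omega(\sqrt{\log N})}$-hardness for subgraphs of grids~\cite{CKN17}, and then almost polynomial hardness for grids themselves~\cite{CKN21}.

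The latter result is our subject. It is the first main theorem of Nimavat's thesis~\cite[Chapter 2]{Nim}, whose remaining parts treat independent problems and are not discussed here. Its proof calls the approximation algorithm in many rounds, and builds the instances of each round from the solutions of the previous one. This scheme was later adapted to Densest $k$-Subgraph~\cite{CDGT}. We know of no other proof of the theorem.

\subsection{Our Results and Informal Overview of Techniques}

We prove the following two theorems, which contain the hardness theorems of~\cite{CKN21,Nim}.

\begin{theorem}\label{thm:NDP}
The following hold for \NDP{} in square grids, and also for \NDP{} in walls.
\begin{enumerate}
\item[(a)] Unless $\NP\subseteq\RTIME(n^{\operatorname{poly}\log n})$, no efficient algorithm has approximation factor $2^{O(\log^{1-\epsilon}N)}$, for any constant $\epsilon>0$.
\item[(b)] If $\NP\not\subseteq\RTIME(2^{n^\delta})$ for some constant $\delta>0$, then for some constant $c>0$, no efficient algorithm has approximation factor $N^{c\log\log\log N/(\log\log N)^2}$. In particular, none has factor $N^{O(1/(\log\log N)^2)}$.
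\end{enumerate}
For deterministic algorithms, $\RTIME$ can be replaced by $\DTIME$ in both parts.
\end{theorem}

\begin{theorem}\label{thm:EDP}
All assertions of Theorem~\ref{thm:NDP} also hold for \EDP{} in walls.
\end{theorem}

We keep the outline of~\cite{CKN21,Nim}. A $3$-coloring instance is turned into a two-prover game with $h$ tests and $r$ possible answers to each query. Every query--answer pair is represented by a block of length about $h$ in the grid. In a \yi, the symmetry of the colors gives $r$ disjoint perfect strategies, and each of them routes $h$ demand pairs. In a \noi, planar separators cut any routing into small clusters of blocks, and it remains to show that a small cluster cannot route much. Three changes make the proof short.

\paragraph{An expanding game.} A cluster can cheat by containing few queries, with many answers to each. The Cook reduction of~\cite{CKN21,Nim} exists in order to recurse on such clusters. We instead use a game in which every small set of queries expands, so that such clusters span too few tests to matter.

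\paragraph{One row for each test.} The earlier construction spaces the terminals evenly within a block. It then needs a random ordering, followed by several rounds of regularization and sparsification, to find routable pairs. We let the row of a terminal depend only on its test. All $rh$ pairs can then be routed along translates of a single zigzag, directly in the wall.

\paragraph{Wide blocks.} In the analysis, a block is as wide as the number of terminals it can contain. The separator theorem then applies to the routing itself, with no need for drawings or crossing numbers.

\paragraph{Sources of the ideas.} Besides the outline above, we take from~\cite{CKN21,Nim} the use of shared terminals to enforce matching constraints, the idea of protecting a vertex from a separator by making it a small grid, and the passage from \EDP{} to \NDP{} in Section~\ref{sec:EDP}. Our game hides each query among decoys. This device comes from Feige and Kilian~\cite{FK} and from Moshkovitz's fortification~\cite{Mos}; see also the ordered variant in~\cite{BVY}. The expansion property, Lemma~\ref{lem:hyper}, is a hypercontractive inequality of a familiar kind, and its proof uses the standard induction on coordinates~\cite{Bon,OD}. The loss of a logarithm of the size of the space is typical of such inequalities~\cite{DS}. We prove the lemma in full.

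\subsection{Organization}

Section~\ref{sec:prelim} states the three results that we use without proof. Section~\ref{sec:typed} introduces the game and an intermediate partitioning problem. Section~\ref{sec:hard} proves Theorem~\ref{thm:NDP}, using a reduction to grids that is supplied in Section~\ref{sec:grid}. Section~\ref{sec:EDP} derives Theorem~\ref{thm:EDP}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[k]=\{1,\ldots,k\}$. For a set $F$ of edges and a set $W$ of vertices, $F[W]$ is the set of edges of $F$ with both ends in $W$. The average of a function $f$ over its finite domain is $\E f$. A randomized approximation algorithm must return a feasible solution, and must meet its factor with probability at least $1/2$.

\paragraph{Grids and Walls.} We write $(i,j)$ for the grid vertex in row $i$ and column $j$. The \emph{wall} of a square grid of even side is obtained by removing the vertical edges $\{(i,j),(i+1,j)\}$ with $i+j$ odd, and then the vertices of degree $1$, all of which lie on the boundary. A wall has maximum degree $3$.

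\paragraph{The 3COL(5) Problem.} An instance of \COL{} is a $5$-regular graph $G=(V,E)$. It is a \yi{} if it is $3$-colorable, and a \noi{} if every coloring $V\to\mathbb Z_3$ leaves at least $\epsilon_0|E|$ edges monochromatic.

\begin{theorem}[{\cite[Proposition 15]{FHKS}}]\label{thm:col}
For some constant $\epsilon_0>0$, it is $\NP$-hard to tell these two cases apart.
\end{theorem}

Graphs of bounded size can be handled by brute force, so we assume that $G$ is large. By adding at most $|V|$ isolated vertices, we make $n=|V|$ a prime with $n\ge 2^{16}$, and we identify $V$ with the field $\mathbb F_n$. We still have $|E|\ge n$.

\paragraph{A Two-Prover Protocol.} In the \emph{basic game}, the verifier picks $(u,j)\in V\times[6]$ uniformly. It lets $v$ be the $j$th neighbor of $u$ if there is one, and $v=u$ otherwise. Every vertex arises as $v$ from exactly $6$ choices, so both $u$ and $v$ are uniform. The left prover receives $u$, the right prover receives $v$, and each returns a color in $\mathbb Z_3$. The verifier requires equal colors if $u=v$, and different colors if $u\ne v$. The \emph{value} of a game is the largest acceptance probability that the provers can achieve. By averaging, randomness does not help them.

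\begin{observation}\label{obs:basic}
If $G$ is a \noi, then the basic game has value at most $1-\epsilon_0/36$.
\end{observation}
\begin{proof}
Suppose the provers use colorings $\chi$ and $\chi'$ that differ on $d$ vertices. For each such vertex $u$, the choice $(u,6)$ is rejected. Orient the edges that are monochromatic under $\chi$ arbitrarily. Such an edge $(u,v)$ is rejected unless $\chi'(v)\ne\chi(v)$, which exempts at most $5d$ edges. So at least $\max\{d,\epsilon_0n-5d\}\ge\epsilon_0n/6$ of the $6n$ choices are rejected.
\end{proof}

\paragraph{Parallel Repetition.} In the $\ell$-fold repetition of a game, the verifier draws $\ell$ independent rounds, sends each prover all of its $\ell$ queries together, and accepts if every round accepts.

\begin{theorem}[Raz \cite{Raz}]\label{thm:raz}
For every $\eta>0$ there is $\gamma>0$ such that, if a two-prover game with three possible answers per prover has value at most $1-\eta$, then its $\ell$-fold repetition has value at most $2^{-\gamma\ell}$ for all $\ell\geq 1$.
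\end{theorem}

From now on, $\gamma$ is the constant that corresponds to $\eta=\epsilon_0/36$.

\paragraph{Planar Separators.} We use the separator theorem in its recursive form.

\begin{theorem}[Lipton and Tarjan \cite{LT}]\label{thm:sep}
For every $t\ge1$, every planar graph on $m$ vertices has a set of $O(m/\sqrt t)$ vertices whose removal leaves only components with at most $t$ vertices.
\end{theorem}

\section{Typed Graphs and Their Partitions}\label{sec:typed}

Our intermediate problem is a variant of the $(r,h)$-Graph Partitioning Problem with Bundles of~\cite{CKN21,Nim}.

\begin{definition}
Let $r,q,\Delta$ be positive integers and let $h=q\Delta$. A \emph{typed graph} with these parameters is a loopless multigraph $H$ on $2rq$ vertices, in which every edge has a \emph{type} in $[h]$, and every vertex meets edges of at most $\Delta$ types.
\begin{itemize}
\item A \emph{perfect partition} is a partition of $V(H)$ into $r$ sets, each of which spans an edge of every type.
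\item A set of edges is \emph{proper} if its edges of each type form a matching.
\end{itemize}
\end{definition}

\subsection{From 3COL(5) to Typed Graphs}

Fix an instance $G$ and an integer $\ell\ge1$, and set
\[
D=\lceil\log n\rceil,\qquad \theta=\frac{\log D}{4\log n},\qquad K=2^{\gamma\ell/4}.
\]
Then $16\le D<n$ and $0<\theta\le1/4$. A \emph{line} is a map $x:[D]\to\mathbb F_n$ of the form $x(i)=\sigma i+\tau$, and $\sigma$ is its \emph{slope}. Let $\lset$ be the set of all $n^2$ lines. For a uniformly random line $x$, the vertices $x(1),\ldots,x(D)$ are uniform and pairwise independent.

\paragraph{The Line Game.} Independently for each $k\in[\ell]$, the verifier draws a pair $(u_k,v_k)$ as in the basic game, a uniform position $i_k\in[D]$, and two uniform slopes, all independent of each other. Let $x_k$ and $y_k$ be the lines with these slopes that satisfy
\[
x_k(i_k)=u_k,\qquad y_k(i_k)=v_k .
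\]
The left prover receives $x=(x_1,\ldots,x_\ell)$ and returns a matrix $a\in\mathbb Z_3^{\ell\times D}$. The right prover receives $y=(y_1,\ldots,y_\ell)$ and returns $b\in\mathbb Z_3^{\ell\times D}$. The verifier accepts if, for every $k$, the basic game accepts the colors $a_{k,i_k}$ and $b_{k,i_k}$ for the pair $(u_k,v_k)$.

A \emph{test} is one outcome of all the random choices of the verifier. The numbers of queries, answers and tests are
\[
q=n^{2\ell},\qquad r=3^{D\ell},\qquad h=(6Dn^3)^\ell,
\]
and each is $n^{\Theta(\ell)}$. The tests are equally likely, and we identify them with $[h]$. Both $x$ and $y$ are uniform in $\lset^\ell$. So each prover receives each query in exactly $\Delta=h/q$ tests.

\paragraph{The Graph $H$.} For every query $x$ and answer $a$, there is a left vertex $(x,a)$ and a right vertex $(x,a)$. For every test $e$, with queries $x$ and $y$, and every pair $(a,b)$ of answers that it accepts, we join the left vertex $(x,a)$ to the right vertex $(y,b)$ by an edge of type $e$. This is a typed graph with parameters $r,q,\Delta$, and it can be built in time $n^{O(\ell)}$.

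\begin{claim}\label{clm:game}
If $G$ is a \yi, then $H$ has a perfect partition. If $G$ is a \noi, then the line game has value at most $K^{-4}$.
\end{claim}
\begin{proof}
Let $\chi$ be a $3$-coloring of $G$ with no monochromatic edge. For $s\in\mathbb Z_3^{\ell\times D}$, let $W_s$ consist of all left and right vertices $(x,a)$ with $a_{k,i}=\chi(x_k(i))+s_{k,i}$ for all $k,i$. These $r$ sets partition $V(H)$. Each $W_s$ gives each prover one answer to every query. In any test these answers satisfy $a_{k,i_k}-b_{k,i_k}=\chi(u_k)-\chi(v_k)$, so they are accepted. Hence $W_s$ spans an edge of every type.

For the second assertion, fix a strategy and condition on all positions and slopes. Then $x$ is a function of $(u_1,\ldots,u_\ell)$, and $y$ is a function of $(v_1,\ldots,v_\ell)$. The entries $a_{k,i_k}$ and $b_{k,i_k}$ therefore form a strategy for the $\ell$-fold basic game. By Observation~\ref{obs:basic} and Theorem~\ref{thm:raz}, it wins with probability at most $2^{-\gamma\ell}=K^{-4}$.
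\end{proof}

\subsection{From Typed Graphs to NDP}

The geometric part of the argument is the next theorem, which we prove in Section~\ref{sec:grid}.

\begin{theorem}\label{thm:grid}
Given a typed graph $H$, one can construct a set of demand pairs in the square grid of side $2rh(2rq+1)$, deterministically and in time polynomial in $r$, $h$ and $|E(H)|$, such that all terminals lie in the wall and the following hold.
\begin{enumerate}
\item[(i)] If $H$ has a perfect partition, then the wall contains a routing of $rh$ pairs.
\item[(ii)] For every routing $\pset$ in the grid and every $K\ge1$, there are a proper set $F\subseteq E(H)$ and disjoint sets $W_1,W_2,\ldots\subseteq V(H)$, of at most $Kq$ vertices each, with
\[
|\pset|\le\sum_i|F[W_i]|+O\big(rh/\sqrt K\big).
\]
\end{enumerate}
\end{theorem}

\section{The Hardness Proof}\label{sec:hard}

Let $H$ be the graph obtained from $G$ and $\ell$. A proper set has at most $\Delta$ edges at each vertex. In a \noi, its average degree on any small set of vertices is far lower.

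\begin{theorem}\label{thm:sparse}
If $G$ is a \noi, $F\subseteq E(H)$ is proper, and $W\subseteq V(H)$ has at most $Kq$ vertices, then $|F[W]|\le 2K^{-\theta/2}\Delta|W|$.
\end{theorem}

We first deduce Theorem~\ref{thm:NDP}, and then prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}.

\paragraph{Correctness.} Apply Theorem~\ref{thm:grid} to $H$. This takes time $n^{O(\ell)}$ and gives an instance with $N=n^{\Theta(\ell)}$ vertices, whether we use the grid or its wall. If $G$ is a \yi, then by Claim~\ref{clm:game}, $rh$ pairs can be routed in the wall, and hence in the grid. If $G$ is a \noi, then every routing in the grid, and hence every routing in the wall, has size at most
\[
2K^{-\theta/2}\Delta\cdot2rq+O\big(rh/\sqrt K\big)=O\big(rh\,K^{-\theta/2}\big).
\]
This bound has the form $rh/\alpha^*$, where
\begin{equation}\label{eq:gap}
\log\alpha^*\ \ge\ \frac{\gamma}{32}\cdot\frac{\ell\log\log n}{\log n}-O(1).
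\end{equation}
Suppose an efficient algorithm has a factor smaller than $\alpha^*$ on these instances. We run it once, and accept if it routes more than $rh/\alpha^*$ pairs. This never accepts a \noi, and it accepts a \yi{} with probability at least $1/2$. It takes time $n^{O(\ell)}$, and it is deterministic if the algorithm is.

\paragraph{Running Time and the Hardness Factor.} For part (a), we may assume $\epsilon<1$. Let $p=\lceil2/\epsilon\rceil$ and $\ell=\lceil\log^pn\rceil$. Then $\log N=\Theta(\log^{p+1}n)$, so
\[
\log^{1-\epsilon}N=O(\log^{p-1}n)=o(\log\alpha^*).
\]
By Theorem~\ref{thm:col}, an algorithm with factor $2^{O(\log^{1-\epsilon}N)}$ would decide every language in $\NP$ in quasi-polynomial time, with one-sided error.

For part (b), fix a language in $\NP\setminus\RTIME(2^{n^\delta})$. Theorem~\ref{thm:col} maps its inputs of length $m$ to graphs with $n\le m^C$ vertices, for a constant $C$. Let $\ell=\lceil n^{\delta/(2C)}\rceil$. The total running time is then $2^{O(m^{\delta/2}\log m)}$, which is below $2^{m^\delta}$ for large $m$. Since $\log N=\Theta(\ell\log n)$ and $\log\log N=\Theta(\log n)$, inequality~\eqref{eq:gap} gives
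\[
\log\alpha^*=\Omega\left(\frac{\log N\cdot\log\log\log N}{(\log\log N)^2}\right).
\]
So part (b) holds for a small enough $c>0$. For deterministic algorithms, both arguments apply with $\DTIME$ in place of $\RTIME$. This proves Theorem~\ref{thm:NDP}.

\subsection{Small Sets Are Sparse --- Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

Let $\beta=(1+\theta)/2$. The expansion of the line game is expressed by the following lemma. With exponent $1/2$ it would follow from the Cauchy--Schwarz inequality; the point is that $\beta>1/2$.

\begin{lemma}\label{lem:hyper}
Let $x,y$ be the queries of a random test. For all $f,g:\lset^\ell\to[0,\infty)$,
\[
\E\big[(f(x)g(y))^\beta\big]\le(\E f\cdot\E g)^\beta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, assuming the lemma]
We may assume $W\ne\emptyset$. Write $|W|=wq$, so $0<w\le K$. Let $f(x)$ be the number of left vertices $(x,a)$ in $W$, and $g(y)$ the number of right vertices $(y,b)$ in $W$. Then $\E f,\E g\le w$. For a test $e$ with queries $x,y$, let $z_e=f(x)g(y)$, and let $m_e$ be the number of edges of type $e$ in $F[W]$. These edges form a matching, so
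\[
m_e\le\min\{f(x),g(y)\}\le\sqrt{z_e}.
\]

Let each prover answer uniformly at random among the answers that $W$ contains for its side and query, and arbitrarily if there are none. Test $e$ then accepts with probability at least $m_e/z_e$, where $0/0=0$. So Claim~\ref{clm:game} and Lemma~\ref{lem:hyper} give, respectively,
\[
\E_e[m_e/z_e]\le K^{-4}\qquad\text{and}\qquad\E_e\big[z_e^\beta\big]\le w^{1+\theta}.
\]
Set $T=wK^2$. If $z_e\le T$, then $m_e\le Tm_e/z_e$. Otherwise $m_e\le\sqrt{z_e}\le T^{-\theta/2}z_e^\beta$. Therefore
\[
\E_e[m_e]\le TK^{-4}+T^{-\theta/2}w^{1+\theta}=wK^{-2}+w\,(w/K^2)^{\theta/2}\le2wK^{-\theta/2}.
\]
The theorem follows, since $|F[W]|=h\,\E_e[m_e]$ and $hw=\Delta|W|$.
\end{proof}

To prove the lemma, we need one fact from calculus.

\begin{observation}\label{obs:tangent}
Let $\varphi(t)=(1-\frac1D)t^\beta+\frac1Dt^{2\beta}$. Then $\varphi(t)\le1+\varphi'(1)(t-1)$ for $0\le t\le n^2$.
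\end{observation}
\begin{proof}
Recall that $D\ge16$, $\theta\le1/4$ and $\beta\le5/8$. The sign of $\varphi''(t)$ is that of $\frac{2\theta}{D}t^\beta-(1-\frac1D)(1-\beta)$, which increases with $t$ and is negative at $t=1$. So for some $t_0>1$, the function $\varphi$ is concave on $[0,t_0]$ and convex beyond $t_0$. As $\varphi(1)=1$, concavity gives the inequality on $[0,t_0]$. By convexity, it remains to check it at $t=n^2$. There $t^\theta=\sqrt D$, so $\varphi(t)\le t^{5/8}+t/\sqrt D\le t/2$. This suffices, because $\varphi'(1)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
First let $\ell=1$. The lemma is trivial if $f$ or $g$ is identically zero, so by scaling we assume $\E f=\E g=1$. In particular, $f$ takes values in $[0,n^2]$. Let $A=f^\beta$ and $\mu=\E A$. By Jensen's inequality, $\mu\le1$. Let $A_i(u)$ be the average of $A$ over the lines $x$ with $x(i)=u$.

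For a uniform line $x$, the variables $Y_i=A_i(x(i))-\mu$ are pairwise independent, have mean zero, and satisfy $\E[(A-\mu)Y_i]=\E Y_i^2$. Expanding $\E(A-\mu-\sum_iY_i)^2\ge0$ gives $\sum_i\E Y_i^2\le\E A^2-\mu^2$. Hence, for uniform $(i,u)\in[D]\times V$,
\[
\E\big[A_i(u)^2\big]=\mu^2+\frac1D\sum_i\E Y_i^2\le\Big(1-\frac1D\Big)\mu^2+\frac1D\E A^2\le\E[\varphi(f)]\le1 .
\]
The last two steps use $\mu^2\le\mu$, and then Observation~\ref{obs:tangent} with $\E f=1$. The same bound holds for the averages $B_i(v)$ of $B=g^\beta$.

In a random test, each of $(i,u)$ and $(i,v)$ is uniform. Given $(i,u,v)$, the lines $x$ and $y$ are independent and uniform subject to $x(i)=u$ and $y(i)=v$. So $\E[A(x)B(y)]=\E[A_i(u)B_i(v)]\le1$, by the Cauchy--Schwarz inequality.

Now let $\ell>1$. Let $\bar f(x_\ell)$ and $\bar g(y_\ell)$ be the averages of $f$ and $g$ over the first $\ell-1$ coordinates. Condition on the last round and apply the induction hypothesis, and then apply the case $\ell=1$:
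\[
\E\big[(f(x)g(y))^\beta\big]\le\E\big[(\bar f(x_\ell)\bar g(y_\ell))^\beta\big]\le(\E f\cdot\E g)^\beta.\qedhere
\]
\end{proof}

\section{From Typed Graphs to NDP on Grids and Walls}\label{sec:grid}

It remains to prove Theorem~\ref{thm:grid}.

\subsection{The Construction}

Identify $V(H)$ with $[2rq]$ and let $M=rh$, so that the grid has side $2M(2rq+1)\ge6M$. For a vertex $v$ of $H$ and a type $e\in[h]$, define the grid vertex
\[
\pi(v,e)=(2M+2e,\ 2Mv).
\]
Thus the type selects the row, and the vertex selects the column. For each edge $\{u,v\}$ of $H$, of type $e$, we create the demand pair $(\pi(u,e),\pi(v,e))$. This is the whole construction. No terminal is on the boundary, so all terminals belong to the wall.

\subsection{From Partitioning to Routing}

Let $W_0,\ldots,W_{r-1}$ be a perfect partition. We define an integer $p(j)$ for each column $j$ with $2M\le j\le2M\cdot2rq$. On the columns of the terminals, set
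\[
p(2Mv)=2M-2hs\qquad\text{for }v\in W_s .
\]
Consecutive columns of this kind are $2M$ apart, and their values differ by an even number smaller than $2M$. So we can fill in the other columns with $p(j+1)=p(j)\pm1$: move monotonically to the next prescribed value, and then alternate between that value and the one below it. For all $j$ we get $1\le p(j)\le2M$ and $p(j)\equiv j\pmod2$.

For $m\in[M]$, let the \emph{track} $T_m$ consist of the two vertices
\[
(p(j)+2m,\ j)\qquad\text{and}\qquad(p(j)+2m+1,\ j)
\]
in each of these columns $j$. The tracks are pairwise disjoint and avoid the boundary. Each track is connected in the wall. Indeed, its two vertices in column $j$ are adjacent because $p(j)+2m+j$ is even, and its parts in consecutive columns share a row.

Write $m=sh+e$ with $0\le s<r$ and $e\in[h]$. For every $v\in W_s$ we have $p(2Mv)+2m=2M+2e$, so $T_m$ contains $\pi(v,e)$. Since $W_s$ spans an edge of type $e$, the track contains both terminals of a demand pair, and we route this pair inside the track. We obtain $M=rh$ node-disjoint paths in the wall, which proves (i).

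\subsection{From Routing to Partitioning}

Let $\pset$ be a routing in the grid. For each of its paths, put into $F$ an edge of $H$ that created the demand pair of that path. The set $F$ is proper, because two edges of type $e$ at a vertex $v$ would give two paths through $\pi(v,e)$.

The \emph{block} of $v\in V(H)$ is the subgrid with rows $2M+1,\ldots,2M+2h$ and columns $2Mv,\ldots,2Mv+2\Delta-1$. As $\Delta\le h\le M$, the blocks are disjoint and fit in the grid. The terminals in the block of $v$ are those of the form $\pi(v,e)$. There are at most $\Delta$ of them, and they lie in distinct rows.

Take the union of all blocks and all paths of $\pset$. Every vertex of this union that is outside the blocks is an inner vertex of exactly one path, and so has degree $2$. Suppressing these vertices gives a planar graph $\Gamma$ with
\[
2rq\cdot2h\cdot2\Delta=8rh^2
\]
vertices, in which the paths of $\pset$ are still node-disjoint. By Theorem~\ref{thm:sep}, there is a set $Z$ of $O(rh/\sqrt K)$ vertices such that every component of $\Gamma\setminus Z$ has at most $2Kh^2$ vertices.

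If a block contains fewer than $\Delta$ vertices of $Z$, let its \emph{core} be the union of those of its rows and columns that avoid $Z$. Other blocks have no core. A core includes at least one row and more than $\Delta$ columns of its block. It is therefore connected, and has more than $2h\Delta=2h^2/q$ vertices. So each component of $\Gamma\setminus Z$ contains at most $Kq$ cores. Let $W_i$ be the set of vertices of $H$ whose blocks have a core in the $i$th component. The sets $W_i$ are disjoint, and $|W_i|\le Kq$.

\begin{observation}
At most $|Z|$ terminals lie outside the cores.
\end{observation}
\begin{proof}
It is enough to show that a block with $z$ vertices of $Z$ has at most $z$ such terminals. If $z\ge\Delta$, this holds because the block has at most $\Delta$ terminals. Otherwise, every terminal outside the core lies in a row of the block that meets $Z$, and each row has at most one terminal.
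\end{proof}

Discard the paths of $\pset$ that meet $Z$ or have an endpoint outside the cores. Since the paths are disjoint, we discard at most $2|Z|$ of them. Every remaining path joins two cores in the same component of $\Gamma\setminus Z$, so its edge lies in some $F[W_i]$. Hence $|\pset|\le\sum_i|F[W_i]|+2|Z|$. This proves (ii), and with it Theorem~\ref{thm:grid}.

\section{Hardness of EDP on Wall Graphs}\label{sec:EDP}

For Theorem~\ref{thm:EDP} we use the same wall instances. Node-disjoint paths are edge-disjoint, so a \yi{} still gives a solution of size $rh$. For a \noi{} we use the following standard claim, as in~\cite{CKN21,Nim}.

\begin{claim}
Among any $k$ edge-disjoint paths of positive length in a wall, at least $k/9$ are pairwise node-disjoint.
\end{claim}
\begin{proof}
Since degrees are at most $3$, a vertex lies on at most three of the paths, and is an inner vertex of at most one. So two paths can meet only at an endpoint of one of them, and at most $4k$ pairs of paths meet. The intersection graph of the paths thus has average degree at most $8$. By Tur\'an's theorem, it has an independent set of size at least $k/9$.
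\end{proof}

In a \noi, every \EDP{} solution therefore has size at most $9rh/\alpha^*$. The factor $9$ changes only the $O(1)$ term in~\eqref{eq:gap}, so the argument of Section~\ref{sec:hard} proves Theorem~\ref{thm:EDP}.

\end{document}
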